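\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\An}{\underline{\mathrm{An}}}
\newcommand{\PrL}{\underline{\mathrm{Pr}}^L}
\newcommand{\uSp}{\underline{\mathrm{Sp}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\CMon}{\underline{\mathrm{CMon}}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
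\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bw}{\overline{w}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\header}[1]{\medskip\noindent\textbf{#1}}

\title{The exact range of distributive norms in equivariant and global homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine along which maps presentable parametrised categories and several categories of spectra admit distributive norms. For compact Lie groups the answer is the class of all homomorphisms whose image has finite index, injective or not. Along these, global spectra are normed idempotent, and genuine equivariant spectra carry a unique system of norms, which includes the geometric fixed point functors. Along any other homomorphism there is no such norm. This extends a theorem of Hilman--Juran--Stewart on finite-index inclusions to its largest possible range. We also characterise the atomic orbital categories over which Nardin's spectra admit norms, and exhibit one with two objects over which they do not.
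\end{abstract}

\tableofcontents

\section{Introduction}

Multiplicative norms were used by Greenlees--May \cite{GrM} to study equivariant bordism, and became a central tool with the work of Hill--Hopkins--Ravenel \cite{HHR}. In higher algebra one wants a coherent system of norms which distributes over colimits, preferably forced by a universal property. Following a strategy of Nardin \cite{Nar17}, Hilman--Juran--Stewart \cite{HJS} recently obtained such a system for a compact Lie group $G$. They construct distributive norms on presentable $G$-categories along finite-index inclusions, and prove that genuine $G$-spectra are a normed idempotent for them.

That theorem restricts the maps in two ways. The index must be finite, and the maps must be injective or, in the abstract setting, \emph{atomic}. The second restriction excludes geometric fixed points, which for finite groups are norms along surjections \cite[\S9]{BH}. Moreover, it is left open in \cite{HJS,HL} whether Nardin's spectra admit norms over a general atomic orbital base. This article has three aims:
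\begin{enumerate}[label=(\alph*)]
\item to remove atomicity from the theory,
\item to show that finiteness cannot be removed, and
\item to decide when Nardin's spectra admit norms.
\end{enumerate}

Recall that a \emph{global category} is a category parametrised over the global orbit category $\Glo$ of all compact Lie groups. A homomorphism $\alpha\colon K\to H$ of such groups is \emph{open} precisely when its image has finite index. Our main result is the following.

\begin{mainthm}\leavevmode
\begin{enumerate}
\item Presentable global categories admit distributive norms along all open homomorphisms, and global spectra are a normed idempotent for these norms. The same holds for presentable $G$-categories and genuine $G$-spectra along open inclusions.
\item Genuine equivariant spectra $G\mapsto\Sp_G$ admit coherent, equivariantly distributive norms along all open homomorphisms, with unit the sphere. The anima of such structures is contractible. The norm along a surjection is the geometric fixed point functor of its kernel.
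\item If $\alpha\colon K\to H$ is not open, there is no unit-preserving distributive norm along $\alpha$ on presentable categories. Nor is there any function $N$ from equivalence classes of $K$-spectra to equivalence classes of $H$-spectra with $N(\Sigma^\infty_+X)\simeq\Sigma^\infty_+\Map^K(H,X)$ for all finite $K$-complexes $X$.
\end{enumerate}
\end{mainthm}

The second sentence of (1) is the main theorem of \cite{HJS}, which we recover along the way. We now describe the general results behind the Main Theorem. From here on, ``category'' means $\infty$-category.

\header{Norms of presentable categories.}
Let $\T$ be a small category. Call a map of presheaves on $\T$ \emph{finite} if its base change to each representable is a finite coproduct of representables. This turns out to be the only condition that matters.

\begin{alphthm}[Theorem \ref{thm:PrL} and Proposition \ref{prop:converse}]\label{thm:A}
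The $\T$-category $\PrL$ of presentable categories has a distributive normed structure for the class of all finite maps in $\T$, whose norms corepresent distributive functors. Conversely, suppose that $\T$ is idempotent complete and that $\PrL$ has a unit-preserving distributive norm along $w$. Then $w$ is finite.
\end{alphthm}

The delicate point is the compatibility of distributive functors with Bousfield localisation. In \cite[\S3.3]{HJS} this is proved by decomposing parametrised cubes. We use instead that a cobase change is a colimit in the arrow category, which needs no atomicity.

\header{Modes and formal inversions.}
A \emph{mode} is an idempotent algebra in presentable $\T$-categories. An \emph{$\N$-mode} is one which is also idempotent for the norms along a class $\N$ of finite maps. The next result removes the hypotheses of cyclicity and generation in top degree from \cite[Thm.~C]{HJS}. This is needed for global spectra, which are not obtained by inverting spheres one group at a time \cite{BL}.

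\begin{alphthm}[Theorem \ref{thm:inversion}]\label{thm:B}
Let $\M$ be an $\N$-mode and $\I$ any small family of objects of $\M$. Then $\M[\I^{-1}]$ is an $\N$-mode if and only if the norms of the objects of $\I$ become invertible in it.
\end{alphthm}

\header{Nardin's spectra.}
For $\T$ atomic orbital, let $\uSp^{\T}$ be the $\T$-category of spectral Mackey functors \cite{Nar16}. It was asserted in \cite{Nar17} that it always admits distributive norms. The authors of \cite{HJS} could not verify this and expected it to fail.

\begin{alphthm}[Theorem \ref{thm:nardin} and Example \ref{ex:counter}]\label{thm:C}
The $\T$-category $\uSp^\T$ admits distributive norms with unit the sphere if and only if $\Sigma^\infty_+w_*X$ is compact for every map $w\colon W\to V$ in $\T$ and every compact $W$-anima $X$. The norms are then unique. The condition fails for the full subcategory $\{C_4/e,C_4/C_4\}\subset\Orb_{C_4}$, and for the category of surjections between nonempty sets of size at most $d$ when $d\geq3$.
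\end{alphthm}

\subsection*{Relation to other work}
The closest work is \cite{HJS}. We follow its plan, which goes back to Lurie \cite{HA} and Nardin \cite{Nar17}: norm presentable categories first, then recognise spectra as an idempotent. The definition of distributivity and Lemma \ref{lem:presheaf} are Nardin's, in the form given in \cite{HJS}. The presentation of pointed anim\ae{} in \S\ref{sub:pointed} is also taken from \cite{HJS}. We reprove what we need about norms, since atomicity is a standing assumption there. Remark \ref{rmk:pointed} records a hypothesis which has to be added to \cite[\S4.2]{HJS} over a general base.

For finite groups, norms on genuine spectra along all homomorphisms are due to Bachmann--Hoyois \cite{BH}; see also \cite{CHLL,LLP}. We rely on the universal properties of equivariant and global spectra for compact Lie groups proved by Brink--Lenz \cite{BL}. The first half of Lemma \ref{lem:embed} adapts Linskens' globalisation argument \cite{Lin}, and we claim no novelty for it. Formal inversion is due to Robalo \cite{Rob} and, in the parametrised setting, to Cnossen \cite{Cno}. Two arguments about duals are borrowed: the splitting by an object with twisted-trivial braiding is Campion's \cite{Cam}, and the automatic unitality of dualisable special Frobenius algebras appears in work of Abramsky--Heunen \cite{AH}.

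Part (3) of the Main Theorem does not conflict with the norms for positive-dimensional orbits proposed in \cite{BHM}, which take spectra with additional multiplicative structure as input. We prove nothing about those. Part (2) is a uniqueness statement: we do not construct norms on the category of all equivariantly presentable global categories.

\subsection*{Organisation of the paper}
Section \ref{sec:prelim} fixes notation and gives a criterion for the existence and uniqueness of normed structures. Section \ref{sec:dist} proves Theorem \ref{thm:A}. In Section \ref{sec:modes} we develop modes and prove Theorem \ref{thm:B}. We then deduce the Main Theorem in \S\ref{sub:lie} and Theorem \ref{thm:C} in \S\ref{sub:nardin}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Recollections and conventions}
A \emph{$\T$-anima} is a presheaf on $\T$. Representables are called \emph{orbits}, and finite coproducts of them \emph{orbit-finite}. A \emph{$\T$-category} is a functor $\T\op\to\CAT$, extended by limits to all $\T$-anim\ae{}. A \emph{$W$-category} is a $\T_{/W}$-category. For $w\colon W\to V$, restriction has the right adjoint $(w_*\C)(U)=\C(U\times_VW)$. We usually suppress restrictions from the notation. Families of objects or morphisms are always closed under restriction and equivalence.

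We use the following facts from \cite{Sha,MW24,MW25}.
\begin{itemize}
\item Colimits in $\An$, in $\underline{\mathrm{Cat}}$ and in presheaf categories are pointwise: at an orbit $U$, a colimit indexed by $K$ is computed by a colimit over $K(U)$. Cofinality can be checked fibrewise.
\item Left Kan extensions are given by the usual formula, and $y\colon A\to\PSh(A)$ is the free cocompletion of a small $\T$-category $A$.
\item A $\T$-category is presentable if it is a Bousfield localisation $L_S\PSh(A)$ at a small family $S$. Equivalently, its fibres are presentable, and its restriction functors are cocontinuous and have left adjoints $u_!$ satisfying base change.
\end{itemize}
We call $(A,S)$ a \emph{presentation} if $S$ contains the identities of the representables. This can always be arranged.

\subsection{Orbital subcategories and admissible maps}
A map $w\colon W\to V$ is \emph{finite} if $U\times_VW$ is orbit-finite for every orbit $U\to V$. Throughout, $\bw\colon Z\to U$ denotes such a base change. For finite $w$ we write
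\begin{equation}\label{eq:bc}
Z=\coprod_{i=1}^mZ_i,\qquad \bw_i\colon Z_i\to U,\qquad (w_*\C)(U)\simeq\prod_{i=1}^m\C(Z_i),
\end{equation}
with $Z_i$ orbits. The \emph{degree} of $w$ is the supremum of the numbers $m$.

A wide subcategory $\N\subset\T$ is \emph{orbital} if each $w\in\N$ is finite and all the $\bw_i$ lie in $\N$. The finite maps between orbits form the largest orbital subcategory. Fix an orbital $\N$, not assumed atomic. Let $\F$ be the category of orbit-finite $\T$-anim\ae{}. A map in $\F$ is \emph{admissible} if each of its components between orbits lies in $\N$. Let $\Span$ be the semiadditive category of spans $V'\xleftarrow{f}W\xrightarrow{w}V$ in $\F$ with $w$ admissible. A \emph{normed category} is a functor $\Span\to\CAT$ preserving finite products.

\subsection{Normed categories as sections}
Let $\mathcal Y$ be the span category of $\mathrm{Ar}(\F)$ whose forward maps are the cartesian squares over admissible maps. The target functor $\mathcal Y\to\Span$ is a cartesian fibration, with fibres $(\F_{/V})\op$ and transport $f_!w^*$ \cite[\S2.1]{CHLL}. Taking product-preserving functors from its fibres to $\CAT$ gives a cocartesian fibration $\X\to\Span$ \cite[3.2.2.13]{HTT}. An object of $\X$ over $V$ is a $V$-category. A morphism $\C\to\D$ over the span above is a $V$-functor $w_*f^*\C\to\D$.

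\begin{lemma}[cf.\ {\cite[\S3]{CHLL}}]\label{lem:sections}
Normed categories are equivalent to sections of $\X$ which are cocartesian over backward maps. The same holds with $\CAT_{*/}$ in place of $\CAT$.
\end{lemma}
\begin{proof}
Such a section is a fibrewise product-preserving functor $\mathcal Y\to\CAT$ which inverts the cartesian edges over backward maps. The source functor $s\colon\mathcal Y\to\Span$ inverts these edges and has the section $e(U)=\id_U$. The maps $\id_U\to(U\to V)$ in $\mathrm{Ar}(\F)$ are natural, and their naturality squares at forward maps are pullbacks. Read backwards, they therefore define a transformation $\id_{\mathcal Y}\Rightarrow es$. Its components are among the edges in question, so $s^*$ and $e^*$ give inverse equivalences.
\end{proof}

The value of the section on $w$ is the \emph{norm functor} $w_*\C\to\C$.

\begin{lemma}\label{lem:rigid}
Let $\C$ be a $\T$-category with a global object $\one$. For each admissible $w\colon W\to V$, suppose given a class of \emph{good} $V$-functors $w_*\C\to\C$. Assume that these are closed under equivalence, base change and composition, and include the autoequivalences when $w=\id$. Assume also that, for each $w$, the anima of good $F$ equipped with an equivalence $F(\one)\simeq\one$ is contractible. Then the anima of normed structures on $\C$ with unit $\one$ and good norm functors is contractible.
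\end{lemma}
\begin{proof}
Since $\varnothing$ is a zero object of $\Span$, a normed category lifts uniquely to $\CAT_{*/}$, pointed by its unit. In the pointed version of $\X$, let $\mathcal Q$ be the subcategory of objects equivalent to some $(V^*\C,\one)$ and good morphisms. By hypothesis $\mathcal Q\to\Span$ is an equivalence. By Lemma \ref{lem:sections}, the structures in question are the sections of $\mathcal Q$ extending the given section over $\F\op$.
\end{proof}

\section{Distributivity and norms of presentable categories}\label{sec:dist}

\subsection{Distributivity and free cocompletions}
\begin{definition}
Let $w\colon W\to V$ be any map, $\C$ a cocomplete $W$-category and $\D$ a cocomplete $V$-category. A $V$-functor $F\colon w_*\C\to\D$ is \emph{distributive} if, for every orbit $U\to V$ and every small $Z$-diagram $p\colon K\to\C$, the assembly map
\[
\colim_{\bw_*K}F\circ\bw_*p\longrightarrow F(\colim_Kp)
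\]
is an equivalence in $\D(U)$. We write $\Fun^\delta(w_*\C,\D)$ for the category of these functors.
\end{definition}

Distributivity is stable under base change. It is stable under composites $G\circ v_*F$ with $v$ finite, by applying the definition twice. For an identity it means cocontinuity, and for a fold map it means cocontinuity in each variable. \emph{Until \S\ref{sub:converse}, $w$ is finite.}

\begin{lemma}\label{lem:presheaf}
Let $A$ be a small $W$-category, and let $\mu\colon w_*\PSh(A)\to\PSh(w_*A)$ be the Yoneda embedding restricted along $w_*y$.
\begin{enumerate}
\item Distributive functors preserve fibrewise sifted colimits.
\item The functors $\mu$ and $w_*\colon w_*\underline{\mathrm{Cat}}\to\underline{\mathrm{Cat}}$ are distributive.
\item For cocomplete $\D$, restriction gives equivalences
\[
\Fun^L(\PSh(w_*A),\D)\xrightarrow{\ \mu^*\ }\Fun^\delta(w_*\PSh(A),\D)\longrightarrow\Fun(w_*A,\D).
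\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a constant sifted category $I$, the diagonal $I\to\bw_*I$ is fibrewise of the form $I\to I^m$, hence cofinal.

(2) At $a=(a_i)\in\prod_iA(Z_i)$ we have $\mu(X)(a)=\prod_iX(a_i)$. The assembly map evaluated at $a$ is therefore
\[
\colim_{(k_i)\in\prod_iK(Z_i)}\ \prod_ip(k_i)(a_i)\longrightarrow\prod_i\ \colim_{k\in K(Z_i)}p(k)(a_i),
\]
which is an equivalence. The same holds after any further base change, which proves the claim for $\mu$. The computation for $\underline{\mathrm{Cat}}$ is identical.

(3) A presheaf $X$ over $Z$ is the colimit of $A_{/X}\to\PSh(A)$, and $\bw_*(A_{/X})\simeq(w_*A)_{/X}$. So a distributive functor is the left Kan extension of its restriction along the fully faithful functor $w_*y$. The second arrow is thus fully faithful. The composite is an equivalence, and the claim follows.
\end{proof}

\subsection{Distributivity and localisations}
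For a family $E$ of morphisms in a cocomplete $W$-category, let $E^c\supset E$ be the family of colimits, in the arrow category, of small parametrised diagrams with values in $E$.

\begin{lemma}\label{lem:sat}
Let $F\colon w_*\PSh(A)\to\D$ be distributive.
\begin{enumerate}
\item If $F$ inverts $w_*E$, then it inverts $w_*(E^c)$.
\item Let $(A,S)$ be a presentation with localisation functor $L$. If $F$ inverts $w_*S$, then it inverts every morphism inverted by $w_*L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A section of $w_*(E^c)$ over an orbit $U$ is a tuple of colimits over the $Z_i$. It is therefore the colimit of a single $Z$-diagram $p\colon K\to E$. Its image under $F$ is the colimit of $F\circ\bw_*p$, which is a diagram of equivalences.

(2) The family $S^c$ contains all identities. If $E$ contains all identities and $F$ inverts $w_*E$, then the family $E^\circ$ of composites of two members of $E$ contains $E$, and $F$ inverts $w_*(E^\circ)$. Starting with $S^c$, apply $E\mapsto(E^\circ)^c$ transfinitely, taking unions at limit ordinals. Since the product in \eqref{eq:bc} is finite, $w_*$ commutes with these unions. So $F$ inverts $w_*\overline S$, where $\overline S$ is the union over all small ordinals.

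The family $\overline S$ contains the identities and is closed under composition and small colimits. It is then closed under cobase change: the cobase change of $g\colon P\to Q$ along $P\to P'$ is the pushout of $g\leftarrow\id_P\to\id_{P'}$ in the arrow category. Thus, for each orbit $O\to W$, the class $\overline S(O)$ is saturated in the sense of \cite[5.5.5.1]{HTT}. It contains $u_!s$ for all maps of orbits $u\colon O'\to O$ and all $s\in S(O')$.

By \cite[5.5.5.7]{HTT}, every $X$ over $O$ has a map to an $S$-local object which lies in the saturated class generated by these $u_!s$. That map is the unit $X\to LX$. Hence $F$ inverts the unit of $w_*L$, and the claim follows by two-out-of-three.
\end{proof}

\begin{proposition}\label{prop:pres}
Let $\C$ be presented by $(A,S)$, and let $w_\otimes\C$ be the $V$-category presented by $(w_*A,\mu(w_*S))$. For cocomplete $\D$, restriction to $w_*A$ identifies both
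\[
\Fun^\delta(w_*\C,\D)\qquad\text{and}\qquad\Fun^L(w_\otimes\C,\D)
\]
with the category of functors $w_*A\to\D$ whose distributive extension to $w_*\PSh(A)$ inverts $w_*S$.
\end{proposition}
\begin{proof}
For $w_\otimes\C$ this is Lemma \ref{lem:presheaf}(3). The functor $w_*L$ is a Bousfield localisation. Since colimits in $\C$ are obtained by applying $L$, a functor $F$ on $w_*\C$ is distributive if and only if $F\circ w_*L$ is. Now apply Lemma \ref{lem:sat}(2).
\end{proof}

Suppose that $S$ consists of the maps $\colim_Kyp\to yp(\infty)$ for a family of cocones $p\colon K^\triangleright\to A$, including the trivial ones. By distributivity, the condition in the proposition then says that the \emph{normed cocones} $(\bw_*K)^\triangleright\to\bw_*(K^\triangleright)\to w_*A$ are sent to colimit cocones.

\subsection{Norms of presentable categories}
\begin{theorem}\label{thm:PrL}
The subcategory $\mathcal P\subset\X$ of presentable categories and distributive functors is a cocartesian fibration over $\Span$. It defines a normed structure on $\PrL$ whose norm functors $w_\otimes$ are distributive.
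\end{theorem}
\begin{proof}
By Proposition \ref{prop:pres}, $\mathcal P\to\Span$ is locally cocartesian, with transport $w_\otimes f^*$. The presentation $(w_*A,\mu(w_*S))$ commutes with base change. For composable $w$ and $v$, Lemma \ref{lem:presheaf}(3) gives $\mu_v\circ v_*\mu_w\simeq\mu_{vw}$, and $v_*$ preserves essential images by \eqref{eq:bc}. So $v_\otimes w_\otimes\C$ and $(vw)_\otimes\C$ have the same presentation, compatibly with the functors from $v_*w_*A$. Locally cocartesian edges therefore compose, and $\mathcal P$ is cocartesian \cite[2.4.2.8]{HTT}. Its straightening preserves finite products and extends $\PrL$.

For distributivity, let $k\mapsto\C_k$ be a small $Z$-diagram $K\to\PrL$. Choose small dense full subcategories $A_k\subset\C_k$. As $K$ is small, we may enlarge them so that they are preserved by restrictions and transition functors. Choose presentations $(A_k,S_k)$ of the $\C_k$ compatibly with restriction. Let $A=\colim_KA_k$, and let $S$ be the union of the images of the $S_k$. By the universal properties, $(A,S)$ presents $\colim_K\C_k$.

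Lemma \ref{lem:presheaf}(2) gives $\bw_*A\simeq\colim_{k\in\bw_*K}\bw_*A_k$. By \eqref{eq:bc}, every section of $\bw_*S$ over an orbit comes from $\bw_*S_k$ for some section $k$ of $\bw_*K$. So Proposition \ref{prop:pres} identifies distributive functors out of $\bw_*\colim_K\C_k$ with compatible families of distributive functors out of the $\bw_*\C_k$. This says that the assembly map for $w_\otimes$ is an equivalence.
\end{proof}

Fold maps give the usual tensor product of presentable parametrised categories \cite{MW25}, with unit $\An$. As $\Span$ is semiadditive, $w_\otimes$ is symmetric monoidal and the universal functor $w_*\C\to w_\otimes\C$ is a monoidal transformation. In particular, it is a symmetric monoidal $V$-functor when $\C$ is a commutative algebra.

\subsection{Necessity of finiteness}\label{sub:converse}
\begin{proposition}\label{prop:converse}
Let $w\colon W\to V$ be any map. Suppose that there is a distributive functor $w_*\PrL\to\PrL$ sending $\An$ to $\An$. Then every base change of $W$ to an orbit is a finite coproduct of retracts of orbits.
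\end{proposition}
\begin{proof}
We may assume that $V$ is an orbit. The colimit of the constant diagram $\An$ over $K$ is $\PSh(|K|)$, where $|K|$ is the fibrewise classifying anima. Also, $\PSh(X)\to\PSh(*)$ is an equivalence only if $X\simeq*$. Distributivity thus gives the following implication: if $K$ is a small, fibrewise weakly contractible $W$-category, then $K(W)=(w_*K)(V)$ is weakly contractible.

Choose an effective epimorphism $E\to W$ from a coproduct of orbits $U_j$. For an orbit $U\to W$, let $K(U)\to\Delta\op$ be the left fibration classifying the \v Cech nerve of the nonempty anima $E(U)$. Then $K(U)$ is weakly contractible, so $K(W)$ has an object. The core of $K$ is $\coprod_nE^{\times(n+1)}$, which maps to $E$. Hence $E\to W$ has a section. It decomposes $W$ as $\coprod_jW_j$, where each nonempty $W_j$ is a retract of $U_j$.

Suppose that infinitely many $W_j$ are nonempty, and choose a sequence of them. Let $K$ be constant on a zigzag of length $n$ over the $n$th, and terminal elsewhere. Then $K(W)$ is a product of zigzags of unbounded length. This is disconnected, a contradiction.
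\end{proof}

\section{Modes}\label{sec:modes}

\subsection{Idempotence and norms}
Let $\D$ be a commutative algebra in presentable $\T$-categories. We write $X\mapsto\one[X]$ for its unit functor $\An\to\D$.

\begin{definition}
Let $\M$ be a mode and $w$ an admissible map. A \emph{$w$-norm from $\M$ to $\D$} is a distributive functor $N_w\colon w_*\M\to\D$ with an equivalence $N_w(\one)\simeq\one$. We say that $\M$ \emph{has norms in $\D$} if a $w$-norm exists for every $w\in\N$. Following \cite{HJS}, $\M$ is an \emph{$\N$-mode}, or \emph{normed idempotent}, if $\M\to\M\otimes w_\otimes\M$ is an equivalence for all admissible $w$.
\end{definition}

\begin{proposition}\label{prop:mode}\leavevmode
\begin{enumerate}
\item A $w$-norm from $\M$ to $\D$ exists if and only if $\D\to\D\otimes w_\otimes\M$ is an equivalence. It is then unique up to contractible choice and symmetric monoidal.
\item A mode $\M$ is an $\N$-mode if and only if it has norms in itself. In that case, the anima of distributive normed structures on $\M$ with the given unit is contractible.
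\end{enumerate}
\end{proposition}
\begin{proof}
(1) The algebra $R=w_\otimes\M$ is idempotent, and a $w$-norm is a map $R\to\D$ under $\An$. Such a map makes $\D$ a retract of $\D\otimes R$, so $\D$ is local for $-\otimes R$. Conversely, if $\D$ is local, then $\Map(R,\D)\simeq\Map(\An,\D)$. So there is a unique map under $\An$, namely the algebra map $R\to\D\otimes R\simeq\D$.

(2) For admissible $w$ with target an orbit, $w_\otimes\M$ is the tensor product of the norms along the components of $w$. So it suffices to consider $w\in\N$, and the first claim follows from (1). For the second, apply Lemma \ref{lem:rigid} with the distributive functors as the good ones.
\end{proof}

By uniqueness, norms are compatible with base change and with maps of modes. Uniqueness also gives
\begin{equation}\label{eq:formulas}
N_w(\one[X])\simeq\one[w_*X],\qquad N_{\bw}(x_1,\dots,x_m)\simeq\bigotimes_iN_{\bw_i}(x_i).
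\end{equation}

\subsection{The pointed mode}\label{sub:pointed}
Pointed anim\ae{} form a mode $\An_*$, whose modules are the pointed presentable categories \cite{HJS,BL}.

\begin{proposition}\label{prop:pointed}
The mode $\An_*$ has norms in $\D$ if and only if $\one[w_*\varnothing]$ is dualisable for every $w\in\N$. In particular, $\An_*$ is an $\N$-mode if all base changes of maps in $\N$ to orbits are nonempty.
\end{proposition}
\begin{proof}
The condition is necessary, since norms are symmetric monoidal and $\varnothing_+$ is dualisable.

For the converse, present $\An_*$ by $A=\Delta^1$, with the trivial cocones and the empty cocone with tip $1$. The unit is the image of $0$. A section $v$ of $w_*\Delta^1$ over an orbit $U$ is a summand $Z_v\subset Z$, namely the locus where $v=1$. Let $E_v\subset U$ be the sieve of orbits $U'\to U$ with $U'\times_UZ_v=\varnothing$. It is the intersection of the sieves $\bw_{i*}\varnothing$ with $Z_i\subset Z_v$, so $\one[E_v]$ is dualisable. As $v\mapsto E_v$ reverses order and commutes with restriction, we obtain a $V$-functor
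\[
f\colon w_*\Delta^1\to\D,\qquad f(v)=\one[E_v]^\vee,\qquad f(0)=\one.
\]
A normed cocone with tip $v$ is specified by the summand $Z_e\subset Z_v$ on which the empty cocone is used. It is the constant cocone on $v$ indexed by $E_e$. So we must show that $\one[E_e]\otimes f(v)\to f(v)$ is an equivalence. This holds with $\one[E_v]$ in place of $f(v)$, because $E_v\subset E_e$. It then holds for $f(v)$, which is a retract of $f(v)\otimes\one[E_v]\otimes f(v)$.

For the last sentence, note that $w_*\varnothing=\varnothing$ in that case.
\end{proof}

\begin{remark}\label{rmk:pointed}
Some hypothesis is needed here. The poset $a\to t\leftarrow b$ is atomic orbital, and for $w\colon a\to t$ we have $w_*\varnothing=b$. A dualisable diagram of pointed anim\ae{} has invertible transition maps, so $b_+$ is not dualisable. Thus $\An_*$ is not a $\T$-mode for this $\T$. The argument in \cite[\S4.2]{HJS} uses nonemptiness of base changes, which does hold in the application to compact Lie groups.
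\end{remark}

\subsection{Formal inversion modes}
Let $\I$ be a small family of objects in a mode $\M$. Let $A\subset\M^\simeq$ be the full commutative submonoid generated fibrewise by $\I$. As in \cite{Rob}, set
\[
\M[\I^{-1}]=\M\otimes_{\PSh(A)}\PSh(A^{\mathrm{gp}}).
\]
An algebra map out of $\M$ extends over $\M[\I^{-1}]$ if and only if it makes $\I$ invertible, and it then extends uniquely. So $\M\to\M[\I^{-1}]$ is an epimorphism of commutative algebras, and $\M[\I^{-1}]$ is a mode. The construction commutes with base change.

\begin{theorem}\label{thm:inversion}
Suppose that $\M$ has norms in $\D$. Then $\M[\I^{-1}]$ has norms in $\D$ if and only if $N_w(x)$ is invertible for all $w\colon W\to V$ in $\N$ and all $x\in\I(W)$.
\end{theorem}
\begin{proof}
The functor $w_\otimes$ is symmetric monoidal. It preserves geometric realisations, by Theorem \ref{thm:PrL} and Lemma \ref{lem:presheaf}(1). So it preserves relative tensor products. The symmetric monoidal functor $w_*A\to w_\otimes\PSh(A)$ induces an equivalence of algebras $\PSh(w_*A)\simeq w_\otimes\PSh(A)$, naturally in $A$. Group completion commutes with finite products, so $w_*(A^{\mathrm{gp}})\simeq(w_*A)^{\mathrm{gp}}$. Altogether,
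\[
w_\otimes(\M[\I^{-1}])\simeq w_\otimes\M\otimes_{\PSh(w_*A)}\PSh((w_*A)^{\mathrm{gp}}).
\]
Thus $w_\otimes\M\to\D$ extends if and only if $N_w$ sends $w_*A$ to invertible objects. By \eqref{eq:formulas} and monoidality, these images are tensor products of objects $N_{\bw_i}(x)$ with $x\in\I(Z_i)$.
\end{proof}

Theorem \ref{thm:B} is the case $\D=\M[\I^{-1}]$.

\subsection{Norms of spheres}
The following criterion will serve for both of our applications. For a map of $W$-anim\ae{} $Y\to X$, the cofibre of $Y_+\to X_+$ is the realisation of the bar construction $[n]\mapsto(X\sqcup nY)_+$. By Lemma \ref{lem:presheaf}(1) and \eqref{eq:formulas}, any norm from $\An_*$ satisfies
\begin{equation}\label{eq:bar}
N_w(X_+/Y_+)\simeq\big|\,[n]\mapsto\one[w_*(X\sqcup nY)]\,\big|.
\end{equation}
We write $\Sigma Y$ for this cofibre when $X=*$.

\begin{proposition}\label{prop:spheres}
Let $w\colon W\to V$ be a map in $\N$ of degree $d<\infty$, and let $N_w$ be a norm from $\An_*$ to $\D$. Let $Y$ be a $W$-anima whose values on orbits are spheres, possibly empty. Suppose that the symmetry of $\Sigma Y\wedge\Sigma Y$ is homotopic to $t\wedge\id$ for an automorphism $t$. Put $Y_n=w_*(*\sqcup nY)$. Let $\mathcal R\subset\D(V)$ be a stable full symmetric monoidal subcategory, closed under colimits, such that:
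\begin{enumerate}
\item each $\one[Y_n]$ lies in $\mathcal R$ and is dualisable there;
\item for each orbit $U\to V$ there is a cocontinuous symmetric monoidal functor $\Phi^U\colon\mathcal R\to\Sp$ with $\Phi^U\one[Y_n]\simeq\Sigma^\infty_+Y_n(U)$;
\item an idempotent endomorphism of $\one$ which every $\Phi^U$ sends to the identity is the identity.
\end{enumerate}
Then $B=N_w(\Sigma Y)$ is an invertible object of $\mathcal R$.
\end{proposition}
\begin{proof}
\emph{The object $B$ is dualisable.} The $n$th latching map of the simplicial object \eqref{eq:bar} is computed from its cube of degeneracies. This is $\one[-]$ applied to the cube $I\mapsto w_*(*\sqcup I\cdot Y)$, for $I\subset\{1,\dots,n\}$. At an orbit $U$ the latter is
\[
I\longmapsto\prod_{i=1}^m\big(*\sqcup I\times Y(Z_i)\big).
\]
Decompose it according to the set of indices in $I$ which actually occur. That set has at most $m\le d$ elements. So for $n>d$ each summand is a cube which is constant in some direction, and the whole cube is cocartesian. The simplicial object is therefore $d$-skeletal. Hence $B$ is a finite colimit of objects $\one[Y_n]$ \cite[1.2.4.17]{HA}, and is dualisable in $\mathcal R$.

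\emph{Each $\Phi^UB$ is nonzero.} The Euler characteristic of $\Phi^U\one[Y_n]$ is the polynomial $q(n)=\prod_i(1+n\chi(Y(Z_i)))$. Let $c_k$ be the Euler characteristic of the cofibre of the $k$th latching map, after applying $\Phi^U$. The Dold--Kan decomposition gives $q(n)=\sum_{k\le d}\binom nkc_k$. The skeletal filtration gives
\[
\chi(\Phi^UB)=\sum_{k\le d}(-1)^kc_k=q(-1).
\]
This is $\pm1$, because each $\chi(Y(Z_i))$ is $0$ or $2$.

\emph{The object $B$ is invertible.} We argue as in \cite{Cam}. The symmetry of $B\otimes B$ is $N_w(t)\otimes\id$. Transposing the second factor turns this into $ce=N_w(t)\otimes\id$, where $e\colon B\otimes B^\vee\to\one$ and $c\colon\one\to B\otimes B^\vee$ are the duality maps. So $ce$ is invertible, and $\pi=e(ce)^{-1}c$ is an idempotent of $\one$ with image $B\otimes B^\vee$. Each $\Phi^U\pi$ is a nonzero idempotent of $\mathbb Z$. By (3), $\pi=\id$.
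\end{proof}

\subsection{The equivariant and global cases for compact Lie groups}\label{sub:lie}
Let $\T$ be $\Glo$ or $\Orb_G$. In the second case we write $BH$ for $G/H$, and all homomorphisms are injective. We recall the following.
\begin{itemize}
\item We have $\Map_{\Glo}(BL,BH)=\Hom(L,H)_{hH}$. The $H$-anim\ae{} form a full subcategory of $\An(BH)$, closed under colimits and finite products, in which $H/K$ is $BK\to BH$. This is compatible with restriction along all homomorphisms \cite{Rez}, \cite[\S2]{GM}, \cite[Thms.~A, B]{BL}.
\item Invert all representation spheres in $\An_*$. Over $\Orb_G$ the resulting mode is genuine $G$-spectra, with value $\Sp_H$ at $BH$ \cite[\S4]{Cno}. Over $\Glo$ it is the global category $\uSp_\gl$ of global spectra \cite[Thm.~E]{BL}.
\item A global category is \emph{equivariantly presentable} if it is presentable, except that the left adjoints $u_!$ are required only along injections. \emph{Equivariantly cocontinuous} functors preserve fibrewise colimits and these $u_!$. A pointed such category is \emph{representation stable} if all representation spheres act invertibly. The global category $\uSp\colon BH\mapsto\Sp_H$ is free on $\mathbb S$ among representation stable, equivariantly presentable categories. Likewise $\uSp_\gl$ is free among representation stable presentable ones. Each is also initial among the symmetric monoidal categories of its kind \cite[Thms.~D, E]{BL}.
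\end{itemize}
In particular there is a symmetric monoidal, equivariantly cocontinuous functor $\iota\colon\uSp\to\uSp_\gl$.

\begin{lemma}\label{lem:open}
The open homomorphisms form an orbital subcategory $\N\subset\T$. If $w\colon BK\to BH$ is induced by an open $\alpha$, then $w$ has degree at most $[H:\alpha K]$, and its base changes to orbits are nonempty. Moreover $w_*X\simeq\Map^K(H,X)$ for every $K$-anima $X$.
\end{lemma}
\begin{proof}
Factor $\alpha$ as a surjection followed by an open inclusion. For an open inclusion, the base change along $L\to H$ is the finite $L$-set $H/K$.

For a surjection with kernel $J$, we claim that the base change is $B(L\times_HK)$. For any compact Lie group $M$, the spaces $\Hom(M,K)$ and $\Hom(M,H)$ are topological sums of conjugation orbits, by the Montgomery--Zippin theorem. As $\alpha$ is surjective, the map between them is a fibration. So the fibre of $\Map(BM,BK)\to\Map(BM,BH)$ over $\psi$ is the anima of homotopy $J$-orbits of the space of lifts of $\psi$. This description is unchanged on passing to the surjection $L\times_HK\to L$, which proves the claim.

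In general, then, the base change along $L\to H$ is $\coprod_iBP_i$, where the $P_i$ are the stabilisers of the finitely many orbits of $L\times K$ on $H$. The projections $P_i\to L$ are open. Finally, the canonical map $\Map^K(H,X)\to w_*X$ is an equivalence, since both sides have sections $\prod_iX^{P_i}$ over $BL$.
\end{proof}

Call a $BH$-category $K$ \emph{equivariant} if each $\Map([n],K)$ is an $H$-anima. Such categories are closed under restriction and, by Lemma \ref{lem:open}, under $w_*$. By the Bousfield--Kan formula, colimits indexed by them are built from fibrewise colimits and inductions along injections. A functor out of $w_*\uSp$ is \emph{equivariantly distributive} if its assembly maps are equivalences for all equivariant indexing categories. These functors are again closed under composition and base change.

\begin{lemma}\label{lem:embed}
The functor $\iota$ is fully faithful. For admissible $w$ and cocomplete $\D$, restriction along $w_*\iota$ identifies $\Fun^\delta(w_*\uSp_\gl,\D)$ with the equivariantly distributive functors $w_*\uSp\to\D$.
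\end{lemma}
\begin{proof}
Let $A\subset\uSp$ consist of the fibrewise compact, equivalently dualisable, objects. Let $S$ be given by the colimit cocones in $A$ indexed by finite constant categories and by compact equivariant anim\ae{}. This family is stable under restriction by Illman's theorem \cite{Ill}. Put $\M=L_S\PSh(A)$.

Representables are $S$-local. The maps in $S$ have fibrewise compact source and target, so local objects are closed under fibrewise filtered colimits. Hence $y$ extends to a fully faithful functor $j\colon\uSp=\mathrm{Ind}(A)\to\M$. Restriction along $j$ identifies cocontinuous functors out of $\M$ with equivariantly cocontinuous functors out of $\uSp$, since both are the functors on $A$ which preserve the chosen cocones. The same holds after base change to any $BH$.

The object $j(0)$ is both initial and terminal. Tensoring with a representation sphere on $\M$ is the cocontinuous extension of an autoequivalence of $\uSp$, so it is an equivalence. Thus $\M$ is representation stable. It is then free on $j(\mathbb S)$ among representation stable presentable categories. So $\M\simeq\uSp_\gl$ and $j\simeq\iota$.

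For the second claim, an equivariantly distributive functor preserves fibrewise filtered colimits, by the proof of Lemma \ref{lem:presheaf}(1). As $w_*\uSp$ is fibrewise $\mathrm{Ind}(w_*A)$, restriction to $w_*A$ is fully faithful on such functors. It lands in the functors which send the normed cocones to colimits. By Proposition \ref{prop:pres}, these are exactly the restrictions of distributive functors on $w_*\M$, and the claim follows.
\end{proof}

\begin{proof}[Proof of parts (1) and (2) of the Main Theorem]
(1) The norms on $\PrL$ come from Theorem \ref{thm:PrL} and Lemma \ref{lem:open}. Let $\D$ be obtained from $\An_*$ by inverting representation spheres. By Proposition \ref{prop:pointed}, $\An_*$ has norms in $\D$. By Theorem \ref{thm:inversion} and Proposition \ref{prop:mode}, it remains to show that $N_w(S^\rho)$ is invertible, for $w\colon BK\to BH$ open and $\rho$ an orthogonal $K$-representation.

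Apply Proposition \ref{prop:spheres} to the unit sphere $Y=S(\rho)$ and to $\mathcal R=\Sp_H$. In the global case, $\mathcal R$ is a full subcategory of $\D(BH)$ by Lemma \ref{lem:embed}. A rotation of $\rho\oplus\rho$ deforms the symmetry to $(-1)\wedge\id$. By Lemma \ref{lem:open}, $Y_n=\Map^K(H,*\sqcup nS(\rho))$. This is a closed smooth $H$-manifold, hence a finite $H$-complex \cite{Ill}, so its suspension spectrum is dualisable. For $U=BL\to BH$, let $\Phi^U$ be geometric fixed points for the image of $L$. These functors are jointly conservative, which gives condition (3). So $N_w(S^\rho)$ is an invertible object of $\Sp_H$.

(2) We first show that the norms of $\uSp_\gl$ preserve $\uSp$. Every genuine $K$-spectrum is a filtered colimit of objects $S^{-\rho}\otimes\Sigma^\infty X$, with $X$ a pointed $K$-anima. We have just seen that $N_w(S^{-\rho})\in\Sp_H$. Also $N_w(\Sigma^\infty X)\in\Sp_H$, by Lemma \ref{lem:open} and \eqref{eq:bar} applied to the base point $*\to X$. As $N_w$ is symmetric monoidal and preserves filtered colimits, it sends $\Sp_K$ into $\Sp_H$. By \eqref{eq:formulas}, the same follows for all admissible maps.

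Lemma \ref{lem:embed} and Proposition \ref{prop:mode}(1) now show that the anima of unit-preserving, equivariantly distributive functors $w_*\uSp\to\uSp$ is contractible. Lemma \ref{lem:rigid} gives existence and uniqueness of the normed structure.

If $\alpha$ is surjective with kernel $J$, every base change of $w$ to an orbit is an orbit. So $w_*I\simeq I$ for constant $I$, and $N_w\colon\Sp_K\to\Sp_H$ is cocontinuous. It is symmetric monoidal, and by \eqref{eq:formulas} it restricts to $X\mapsto\Sigma^\infty_+X^J$ on $K$-anim\ae{}. These properties characterise $\Phi^J$, by the universal property of $\Sp_K$ \cite[App.~C]{GM}.
\end{proof}

The negative part of the Main Theorem rests on an elementary construction.

\begin{lemma}\label{lem:acyclic}
For every nonempty closed manifold $M$ of dimension $n\geq1$, there is a finite acyclic complex $X$ such that $\Map(M,X)$ is disconnected.
\end{lemma}
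\begin{proof}
We may assume that $M$ is connected. Let $P$ be the Poincar\'e homology sphere with an open ball removed. It is acyclic, and its fundamental group $\Gamma$ contains an element $g$ of order $3$. For $n=1$, take $X=P$.

For $n\geq2$, attach an $(n+1)$-cell to $P\vee S^n$ along $(1+g-g^2)\cdot[S^n]$. The coefficient has augmentation $1$, so the resulting complex $X$ is acyclic. For the universal covers,
\[
H_n(\widetilde X,\widetilde P;\F_2)=\F_2[\Gamma]\big/\F_2[\Gamma](1+g+g^2).
\]
The class of $1$ is nonzero here, because $(1+g+g^2)(1+g)=0$ in $\F_2[\Gamma]$. The composite of the collapse $M\to S^n$ with $S^n\to\widetilde X$ sends the mod $2$ fundamental class to this class. So $M\to S^n\to X$ is not null-homotopic.
\end{proof}

\begin{proof}[Proof of part (3) of the Main Theorem]
If $\alpha$ is not open, $M=H/\alpha K$ is a closed manifold of positive dimension. Give the complex $X$ of Lemma \ref{lem:acyclic} the trivial action. Then $\Sigma^\infty_+X\simeq\Sigma^\infty_+(*)$. The underlying space of $\Map^K(H,X)$ is $\Map(M,X)$, which is disconnected, whereas $\Map^K(H,*)$ is a point. Their suspension spectra have different $H_0$, so no function $N$ exists.

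Next, the base change of $w$ along $B1\to BH$ is the $K$-anima $H$. So $(w_*X)(B1)\simeq\Map(M,X)$. If that base change were a finite coproduct of retracts of orbits, this anima would be a finite power of $X$, hence connected. Proposition \ref{prop:converse} therefore excludes a norm on $\PrL$.
\end{proof}

The same acyclic complex rules out a unit-preserving distributive norm on global spectra, since such a norm would send $\one[X]$ to $\one[w_*X]$.

\subsection{Nardin's spectra}\label{sub:nardin}
Now let $\T$ be atomic orbital: every map in $\T$ is finite, and every map with a section is an equivalence. Let $\N\subset\T$ be any orbital subcategory. For an orbit-finite $X\to U$ over an orbit, the diagonal is a summand inclusion and the anima of sections is a finite set. So there is a symmetric pairing
\[
\beta\colon X_+\wedge X_+\to S^0,
\]
which collapses the complement of the diagonal and then projects to $U$.

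We recall the following from \cite{Nar16,CLL23} and \cite[Thms.~B, C]{CLL24}.
\begin{itemize}
\item Let $\underline\F_*\subset\An_*$ consist of the objects $X_+$ with $X$ orbit-finite. The free presentable $\T$-semiadditive category $\CMon$ is the localisation of $\PSh(\underline\F_*\op)$ at the Segal maps $s_X\colon x_!y(S^0)\to y(X_+)$, for orbit-finite $x\colon X\to U$. Here $s_X$ is adjoint to the map given by $\beta$, and the generator is $y(S^0)$. Freeness and the formula $\CMon\otimes\C\simeq\underline{\Fun}^R(\C\op,\CMon)$ show that $\CMon$ is a mode.
\item Its fibrewise stabilisation $\uSp^\T=\CMon[(S^1)^{-1}]$ is the category of spectral Mackey functors. The category $\uSp^\T(V)$ is generated by the compact self-dual objects $\one[Y]$, for orbits $Y\to V$. So its compact and dualisable objects coincide. The group $\pi_0\mathrm{End}(\one)$ is free abelian on the classes $[Y]$ of orbits over $V$, where $[Y]$ is the transfer $\one\to\one[Y]$ followed by the projection.
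\end{itemize}

For an orbit $U\to V$, the $V$-category $Y\mapsto\Fun(Y(U),\Sp)$ is presentably symmetric monoidal and fibrewise stable. It is $\T$-semiadditive, because maps of orbits induce maps of anim\ae{} with finite discrete fibres. So it receives a unique algebra map from $\uSp^\T$. This gives a symmetric monoidal left adjoint
\[
\Phi^U\colon\uSp^\T(V)\to\Sp,\qquad\Phi^U\one[Y]\simeq\Sigma^\infty_+Y(U),
\]
which sends the class $[Y]$ of an orbit to the cardinality $|Y(U)|$.

\begin{lemma}\label{lem:marks}
The functors $\Phi^U$ are jointly injective on $\pi_0\mathrm{End}(\one)$.
\end{lemma}
\begin{proof}
The endomorphisms of an orbit $Y$ over $V$ form a finite monoid, so each has an idempotent power $e$. The equaliser of $e$ and $\id$ is a summand of $Y$ through which $e$ factors. Hence $e=\id$, and all endomorphisms are invertible. The classes of orbits over $V$ are therefore partially ordered by the existence of maps. A nonzero element $\sum a_Y[Y]$ is detected by $\Phi^U$, for $U$ maximal with $a_U\neq0$.
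\end{proof}

\begin{proposition}\label{prop:cmon}
Suppose that $\one[w_*X]$ is dualisable in $\D$ for all $w\colon W\to V$ in $\N$ and all orbit-finite $X\to W$. Then $\CMon$ has norms in $\D$.
\end{proposition}
\begin{proof}
Taking $X=\varnothing$ in Proposition \ref{prop:pointed} gives norms $N_w$ from $\An_*$ to $\D$. By \eqref{eq:formulas}, they take dualisable values on $w_*\underline\F_*$. Let $F\colon w_*\PSh(\underline\F_*\op)\to\D$ be the distributive extension of $X_+\mapsto N_w(X_+)^\vee$. It sends $y(S^0)$ to $\one$. We verify the condition of Proposition \ref{prop:pres}.

Fix an orbit-finite $X\to Z$, and put $B=N_{\bw}(X_+)\simeq\one[\bw_*X]$. We keep the name $\beta$ for the induced pairing on $B$. By distributivity, the source of $F(s_X)$ is $\colim_{\bw_*X}\one=B$, and its target is $B^\vee$. The leg of the corresponding cocone at a section $\sigma$ of $X$ is dual to $N_w(\beta\circ(\sigma\wedge\id))$, naturally in $\sigma$. So $F(s_X)$ is the map $\widehat\beta\colon B\to B^\vee$ adjoint to $\beta$.

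We show that $\widehat\beta$ is an equivalence. Let $\Delta$ and $\Delta_3$ be the double and triple diagonals of $X_+$, and let $\epsilon$ be its counit. Checking on elements gives $\beta\Delta=\epsilon$ and
\[
(\beta\otimes\id\otimes\id)(\id\otimes\Delta_3)=(\id\otimes\id\otimes\beta)(\Delta_3\otimes\id).
\]
Indeed, both sides send $(a,b)$ to $(a,a)$ if $a=b$, and to the base point otherwise. The same identities hold for $B$, since $N_w$ is symmetric monoidal. Take the partial trace of the displayed identity over the last tensor factor. On the left we obtain $(\beta\otimes\id)(\id\otimes\gamma)$, where $\gamma\colon\one\to B\otimes B$ is the partial trace of $\Delta_3$. On the right the traced output is fed into $\beta$, and we obtain
\[
(\id\otimes\beta)\Delta_3=(\id\otimes\epsilon)\Delta=\id.
\]
So $\widehat\beta$ has a left inverse. By symmetry of $\beta$ it equals its own dual, so it also has a right inverse.

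Thus $F$ inverts all tuples of Segal maps. It remains to treat tuples $(s_{X'},\id_{y(X''_+)})$ over a decomposition $Z=Z'\sqcup Z''$. Precomposing such a tuple with $(\id,s_{X''})$ gives $(s_{X'},s_{X''})$, which is inverted. The identity of the source of $s_{X'}$ is a colimit of copies of $\id_{y(S^0)}$, which is itself a Segal map. So $(\id,s_{X''})$ is inverted by Lemma \ref{lem:sat}(1), and we conclude by two-out-of-three.
\end{proof}

\begin{theorem}\label{thm:nardin}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\uSp^\T$ is an $\N$-mode.
\item $\uSp^\T$ admits a distributive $\N$-normed structure with unit the sphere.
\item For all $w\colon W\to V$ in $\N$ and all compact $W$-anim\ae{} $X$, the object $\one[w_*X]$ of $\uSp^\T(V)$ is compact.
\item Every $w\in\N$ has finite degree, and the compactness in (c) holds for orbit-finite $X$.
\end{enumerate}
In this case, the anima of structures as in (b) is contractible.
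\end{theorem}
\begin{proof}
The equivalence of (a) and (b), and the last sentence, are Proposition \ref{prop:mode}. Norms preserve dualisable objects, so (a) implies (c) by \eqref{eq:formulas}.

Assume (c). The generators of $\uSp^\T(V)$ are sent by every $\Phi^U$ to spectra with homology in degree $0$. So for a compact object $E$, the homology of $\Phi^UE$ lies in a range of degrees independent of $U$. For the constant circle we have $\Phi^U\one[w_*S^1]\simeq\Sigma^\infty_+(S^1)^m$, with $m$ as in \eqref{eq:bc}. So $m$ is bounded, which gives (d).

Assume (d). By Propositions \ref{prop:pointed} and \ref{prop:cmon}, $\An_*$ and $\CMon$ have norms in $\uSp^\T$, and these agree on pointed anim\ae{}. Apply Proposition \ref{prop:spheres} with $Y=*\sqcup*$ and $\mathcal R=\uSp^\T(V)$. Its hypotheses hold by (d) and Lemma \ref{lem:marks}. So $N_w(S^1)$ is invertible, and Theorem \ref{thm:inversion} gives (a).
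\end{proof}

\begin{example}\label{ex:counter}
Consider the following atomic orbital categories, each with a terminal object $V$.
\begin{itemize}
\item Let $\T=\{C_4/e,C_4/C_4\}\subset\Orb_{C_4}$. Put $U=C_4/e$, and let $L\subset\Gamma=\mathrm{Aut}(U)=C_4$ have order $2$.
\item Let $\T$ be the category of nonempty sets of size at most $d$ and surjections, with $d\geq3$. Its spectral Mackey functors are the reduced $d$-excisive endofunctors of spectra \cite{Gla}. Let $U$ have $d$ elements, and let $L\subset\Gamma=\mathrm{Aut}(U)=\Sigma_d$ be generated by a $3$-cycle.
\end{itemize}
Let $w\colon U\to V$. Every map in $\T$ with target $U$ is invertible, so $U\times U\simeq\coprod_\Gamma U$. Hence $w_*(*\sqcup*)(U)$ is the set of subsets of $\Gamma$, with the translation action. The subset $L$ has stabiliser $L$. An element restricted from another orbit is fixed by all of $\Gamma$ in the first case, and by a transposition in the second. So the $\Gamma$-orbit of $L$ spans a summand $Y$ of $w_*(*\sqcup*)$, and $Y\simeq U_{hL}$.

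Suppose that $\one[Y]$ is compact. It lies in the localising subcategory generated by $\one[U]$, hence in the thick one. By naturality in $U$, the functor $\Phi^U$ takes values in spectra with $\Gamma$-action. The cocontinuous functor $(\Phi^U-)_{h\Gamma}$ sends $\one[U]$ to $\mathbb S$ and $\one[Y]$ to $\Sigma^\infty_+BL$. Thus $\Sigma^\infty_+BL$ would be a finite spectrum, which is false. So in both cases $\uSp^\T$ has no distributive $\T$-normed structure with unit the sphere.

The first example settles two further questions raised in \cite{HJS}. Since $w_*(*\sqcup*)$ is not compact, $\aleph_0$ is not a normable cardinal in the sense of \cite[\S3.7]{HJS}. Moreover, all base changes in this $\T$ are nonempty. So Proposition \ref{prop:pointed} and Theorem \ref{thm:B} show that inverting all norms of $S^1$ in $\An_*$ gives a $\T$-mode. That mode is therefore different from Nardin's spectra.
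\end{example}

\end{document}
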